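\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\ii{{\mathrm i}}
\def\mE{{\mathbb E}}
\def\mI{{\mathbb I}}
\def\mL{{\mathbb L}}
\def\mN{{\mathbb N}}
\def\mR{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\sF{{\mathscr F}}
\def\sS{{\mathscr S}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Singular SDEs by Gaussian weights]{Homeomorphism Flows of Singular SDEs: an Elementary Proof by Gaussian Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem on strong well-posedness, the strong Feller property and the homeomorphism property for nondegenerate SDEs with $b,\nabla\sigma\in L^q(L^p)$, $d/p+2/q<1$. It rests on two computations with explicit Gaussian kernels, and uses neither the $L^q(L^p)$-theory of parabolic equations, nor Zvonkin's transformation, nor Malliavin calculus. Each assertion is obtained for all the exponents for which it is true.
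\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $W$ be a $d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\sF,P;(\sF_t)_{t\geq0})$, whose filtration may be assumed right continuous. We study the stochastic differential equation (SDE)
\begin{align}
\dif X_t=b_t(X_t)\dif t+\sigma_t(X_t)\dif W_t\label{SDE}
\end{align}
with Borel coefficients $b:\mR_+\times\mR^d\to\mR^d$ and $\sigma:\mR_+\times\mR^d\to\mR^{d\times d}$.
Strong solvability for bounded $b$ goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. For $\sigma=\mI$, Krylov and R\"ockner \cite{Kr-Ro} allowed $b\in L^q(L^p)$ with
\begin{align}
\frac dp+\frac2q<1,\label{pq}
\end{align}
and Zhang \cite{Zh} treated Sobolev diffusion coefficients, obtaining also the homeomorphism and strong Feller properties. His proof, like the later one of Xia, Xie, Zhang and Zhao \cite{XXZZ}, removes the drift by Zvonkin's transformation, which requires maximal $L^q(L^p)$-regularity for parabolic equations with variable coefficients. Von der L\"uhe \cite{Lu}, extending Fedrizzi and Flandoli \cite{Fe-Fl}, simplified the uniqueness part when $d/p+2/q<1/2$, on the basis of the same parabolic theory.

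A second approach was introduced by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}; see also Krylov \cite{Kr}. It applies energy estimates to the parabolic systems solved by moments of derivatives. The work closest to ours is that of Luo and Zhao \cite{Lu-Zh}, who use such a system for multiplicative noise and reach critical coefficients, which we do not consider. They construct the flow by Malliavin calculus and compactness on Wiener space, and prove uniqueness among the solutions that satisfy a Krylov estimate.

We use the notion of local solution from \cite{Zh}. Given $x\in\mR^d$ and a stopping time $\tau\leq\infty$, write $X\in\sS^\tau_{b,\sigma}(x)$ if $X$ is continuous and adapted on $[0,\tau)$ and, almost surely, for every $t<\tau$,
$$
\int^t_0\big(|b_s(X_s)|+|\sigma_s(X_s)|^2\big)\dif s<\infty,\qquad
X_t=x+\int^t_0b_s(X_s)\dif s+\int^t_0\sigma_s(X_s)\dif W_s.
$$
The result to be proved is \cite[Theorem 1.1]{Zh}.

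\begin{theorem}\label{Main}
Let $p,q\in(1,\infty)$ satisfy \eqref{pq}, and suppose that
\begin{enumerate}
\item[{\bf (H$_1$)}] $\sigma_t(\cdot)$ is uniformly continuous, uniformly for $t$ in bounded intervals, and $a:=\sigma\sigma^*$ satisfies $\delta\mI\leq a\leq K\mI$ for some constants $\delta,K>0$;
\item[{\bf (H$_2$)}] $|b|$ and $|\nabla\sigma|$ belong to $L^q_{loc}(\mR_+;L^p(\mR^d))$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item For each $x\in\mR^d$ there is $X(x)\in\sS^\infty_{b,\sigma}(x)$ adapted to the augmented filtration of $W$. For every stopping time $\tau$, every $Y\in\sS^\tau_{b,\sigma}(x)$ is almost surely equal to $X(x)$ on $[0,\tau)$.
\item For $0<t\leq T$, $x,y\in\mR^d$ and bounded measurable $\phi$,
$$
|\mE\phi(X_t(x))-\mE\phi(X_t(y))|\leq C_T\,t^{-1/2}\|\phi\|_\infty|x-y|.
$$
\item If $p\geq2$, which is automatic when $d\geq2$, then $X$ has a version, continuous in $(t,x)$, such that almost surely $X_t(\cdot)$ is a homeomorphism of $\mR^d$ for all $t\geq0$.
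\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Zh}, assertion (iii) is stated also for $d=1$ and $1<p<2$. Larsen \cite{La} showed that it is false there, so the restriction is necessary. We check his example in Proposition \ref{Counter}. Assertions (i) and (ii) are proved in that range as well.
\end{remark}

The main point of the proof is Lemma \ref{Key}. We perform the energy estimate of \cite{BFGM,Lu-Zh} against the heat kernel of the operator frozen at one point. One integration by parts then yields a \emph{pointwise} bound. This bound also controls the derivative of the solution with respect to the coefficients, so smooth approximations form a Cauchy sequence from every starting point. A second Gaussian computation gives uniqueness and (ii). For $p\geq2$ the only outside tools are It\^o calculus, the classical theory of SDEs with smooth coefficients, Morrey's inequality and Kolmogorov's criterion. In particular, we need no singular integrals, maximal functions, Aleksandrov--Krylov estimate or exponential moments, and neither the Yamada--Watanabe theorem nor Bismut's formula.

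Several other ingredients are borrowed. Heat kernels as weights in energy estimates are familiar from monotonicity formulas \cite{St}. The test functions of Section 2 are Levi's parametrix, used in the manner of Bass and Perkins \cite{Ba-Pe}. The passage from strong existence and uniqueness of laws to pathwise uniqueness follows Cherny \cite{Ch}, and our exponential weights are a form of the Wiener chaos argument (cf. \cite{Ma}). Estimates like Theorem \ref{Stab} were obtained by Zvonkin's method in \cite{Zh2,Ga-Li}. For $p<2$ we use arguments of Le Gall \cite{LG} and of Gy\"ongy and Krylov \cite{Gy-Kr}.

Section 2 contains two estimates for the laws of arbitrary solutions. Section 3 deals with smooth coefficients, and Section 4 passes to the limit and proves Theorem \ref{Main}. The Appendix states the classical facts that we use and verifies the counterexample.

\section{Two estimates for the laws of solutions}

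We begin with notation. Fix $T>0$ and assume without loss that $\delta\leq1\leq K$. Repeated indices are summed, matrices carry the Hilbert--Schmidt norm, and $m'$ is the exponent conjugate to $m$. Put $\mL:=L^q(0,T;L^p(\mR^d))$. Let $g\in\mL$ satisfy
$$
|b|+|\nabla\sigma|\leq g,\qquad\text{and set}\quad h(t):=\|g_t\|_p .
$$
Unless stated otherwise, constants $C$ depend only on $d,p,q,\delta,K$ and on upper bounds for $T$ and $\|g\|_\mL$. For a finite complex measure $\mu$, let $\|\mu\|_{p'}\in[0,\infty]$ be the supremum of $|\mu(\phi)|$ over $\phi\in C_c(\mR^d)$ with $\|\phi\|_p\leq1$. When finite, this is the $L^{p'}$-norm of the density of $\mu$. The total variation norm $\|\mu\|_{var}$ is defined in the same way with $\|\phi\|_\infty\leq 1$.

Since $|\nabla a|\leq Cg$ and $p>d$, for almost every $t$ we have
\begin{align}
|a_t(x)-a_t(y)|\leq Ch(t)|x-y|^{1-d/p},\qquad \|a_t-a_t(\cdot-z)\|_p\leq Ch(t)|z|,\label{Morrey}
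\end{align}
the first bound being Morrey's inequality. Let $\Gamma_A$ be the centred Gaussian density with covariance $A$, and let $H_r:=\Gamma_{r\mI}$. If $\delta r\mI\leq A\leq Kr\mI$, the explicit formula gives
\begin{align}
|z|^\gamma|\nabla^j\Gamma_A(z)|\leq Cr^{(\gamma-j)/2}H_{2Kr}(z),\qquad \|H_r\|_{m'}\leq Cr^{-d/(2m)}\label{Gauss}
\end{align}
for $j=0,1,2$, $\gamma\in[0,4]$ and $m\in[1,\infty]$.

Condition \eqref{pq} says exactly that
$$
\chi(t):=t^{-\frac12-\frac d{2p}}
$$
belongs to $L^{q'}(0,T)$. Write $\chi\star f(t):=\int^t_0\chi(t-s)f(s)\dif s$ and $[f]_\lambda:=\|e^{-\lambda t}f\|_{L^{q'}(0,T)}$. Then $[\chi]_\lambda\to0$ as $\lambda\to\infty$, and by the inequalities of Minkowski and H\"older,
\begin{align}
[\chi\star f]_\lambda\leq[\chi]_\lambda\int^T_0e^{-\lambda s}|f(s)|\dif s,\qquad
[\chi\star(hf)]_\lambda\leq[\chi]_\lambda\|h\|_q[f]_\lambda.\label{Young}
\end{align}

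Both estimates of this section use the following test functions.

\begin{lemma}\label{Test}
Given $\phi\in C_c(\mR^d)$, $t\in(0,T]$ and $\eps>0$, define for $s\in[0,t]$
$$
u_s(x):=\int_{\mR^d}\Gamma_{A(s,y)}(x-y)\phi(y)\dif y,\qquad A(s,y):=\eps\mI+\int^t_sa_v(y)\dif v,
$$
and $e_s:=\p_su_s+\frac12a^{ij}_s\p_i\p_ju_s$. Then $u_t=H_\eps*\phi$ and, with $r=\eps+t-s$,
\begin{align}
|\nabla^ju_s|&\leq Cr^{-j/2}H_{2Kr}*|\phi|,\qquad j=0,1,2,\label{T1}\\
|e_s|&\leq Ch(s)\chi(t-s)\,H_{2Kr}*|\phi|,\label{T2}\\
\|e_s\|_p&\leq Ch(s)(t-s)^{-1/2}\|\phi\|_\infty,\label{T3}
\end{align}
the last two bounds holding for almost every $s$.
\end{lemma}
\begin{proof}
Since $\p_s\Gamma_{A(s,y)}=-\frac12a^{ij}_s(y)\p_i\p_j\Gamma_{A(s,y)}$, we have
$$
e_s(x)=\frac12\int_{\mR^d}\big(a^{ij}_s(x)-a^{ij}_s(y)\big)\,(\p_i\p_j\Gamma_{A(s,y)})(x-y)\,\phi(y)\dif y.
$$
Now \eqref{Gauss} gives \eqref{T1}. Together with the first bound in \eqref{Morrey} it gives \eqref{T2}. For \eqref{T3}, substitute $y=x-z$ and use \eqref{Gauss}, Minkowski's inequality and the second bound in \eqref{Morrey}.
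\end{proof}

The function $u$ and all its spatial derivatives are bounded and Lipschitz in $(s,x)$, so the ordinary It\^o formula applies to it. By \eqref{T1} and \eqref{Gauss},
\begin{align}
\|u_s\|_\infty+\|\nabla u_s\|_\infty+\|\nabla u_s\|_p\leq C\chi(t-s)\|\phi\|_p.\label{T4}
\end{align}

The first estimate is of Krylov's type. It holds for every solution.

\begin{theorem}\label{Krylov}
Let $X$ solve \eqref{SDE} on $[0,T]$ with $X_0=x$, and let $\mu_t$ be the law of $X_t$. Then $\int^T_0\|\mu_t\|^{q'}_{p'}\dif t\leq C$. Consequently, for all Borel $f$,
\begin{align}
\mE\int^T_0|f_s(X_s)|\dif s\leq C\|f\|_\mL.\label{Kry}
\end{align}
\end{theorem}
\begin{proof}
Let $\tau_n:=\inf\{t:\int^t_0|b_s(X_s)|\dif s\geq n\}$ and $\mu^n_t(\phi):=\mE[\phi(X_t);t<\tau_n]$. Set
$$
D_\eps(t):=\|H_\eps*\mu^n_t\|_{p'},\qquad D_0(t):=\|\mu^n_t\|_{p'},\qquad c(t):=\mu^n_t(|b_t|).
$$
Then $D_\eps$ is bounded for $\eps>0$, $D_0\leq\liminf_{\eps\downarrow0}D_\eps$, and $\int^T_0c(t)\dif t\leq n$.

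Take $\phi\geq0$ with $\|\phi\|_p\leq1$ in Lemma \ref{Test}. Since $u\geq0$, It\^o's formula gives
$$
\mu^n_t(H_\eps*\phi)\leq\mE u_{t\wedge\tau_n}(X_{t\wedge\tau_n})=u_0(x)+\int^t_0\mu^n_s(e_s+b_s\cdot\nabla u_s)\dif s.
$$
From $H_{2Kr}=H_\eps*H_{2Kr-\eps}$ we get $\mu^n_s(H_{2Kr}*\phi)\leq D_\eps(s)$. Hence \eqref{T2} and \eqref{T4} yield
$$
D_\eps\leq C_0\big(\chi+\chi\star(hD_\eps)+\chi\star c\big).
$$
Choose $\lambda\geq0$ with $C_0[\chi]_\lambda\|h\|_q\leq\frac13$. We absorb the middle term by \eqref{Young} and let $\eps\downarrow0$ by Fatou's lemma:
$$
\tfrac23[D_0]_\lambda\leq C_0[\chi]_\lambda+C_0[\chi\star c]_\lambda<\infty.
$$
Now $c\leq hD_0$ almost everywhere, so the last term can be absorbed too, and $[D_0]_\lambda\leq3C_0[\chi]_\lambda$. Finally let $n\to\infty$.
\end{proof}

The second estimate compares two solutions.

\begin{theorem}\label{Compare}
Let $X$ and $Y$ solve \eqref{SDE} on $[0,T]$ with $X_0=x$ and $Y_0=y$, and let $t\leq T$.
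\begin{enumerate}[(i)]
\item If $x=y$, then $(X_t,W|_{[0,t]})$ and $(Y_t,W|_{[0,t]})$ have the same law.
\item $\int^t_0\|{\rm Law}(X_s)-{\rm Law}(Y_s)\|_{var}\dif s\leq C\sqrt t\,|x-y|$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a deterministic step function $\theta:[0,T]\to\mR^d$, put
$$
\cE_t:=\exp\Big(\ii\int^t_0\theta_s\cdot\dif W_s+\frac12\int^t_0|\theta_s|^2\dif s\Big),\qquad
\nu_t(\phi):=\mE\big[\cE_t\,(\phi(X_t)-\phi(Y_t))\big].
$$
As $\cE$ is bounded, Theorem \ref{Krylov} shows that $D(t):=\|\nu_t\|_{p'}$ lies in $L^{q'}(0,T)$. Since $\dif\cE_t=\ii\cE_t\theta_t\cdot\dif W_t$, It\^o's formula gives
\begin{align}
\nu_t(H_\eps*\phi)=u_0(x)-u_0(y)+\int^t_0\nu_s\big(e_s+(b_s+\ii\sigma_s\theta_s)\cdot\nabla u_s\big)\dif s.\label{Dual}
\end{align}
Bound the argument of $\nu_s$ in $L^p$ by \eqref{T2} and \eqref{T4}, let $\eps\downarrow0$, and take the supremum over $\|\phi\|_p\leq1$. We find
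$$
D\leq C|x-y|\chi+C\chi\star\big((h+|\theta|)D\big).
$$
By \eqref{Young}, with $h+|\theta|$ in place of $h$ and $\lambda$ large,
\begin{align}
\|D\|_{L^{q'}(0,T)}\leq C_\theta|x-y|.\label{DD}
\end{align}

(i) If $x=y$, then $\nu_t=0$ for almost every $t$, and for every $t$ by continuity of paths. Since $\theta$ is arbitrary, the claim follows from the uniqueness of Fourier transforms.

(ii) Take $\theta=0$ and $\|\phi\|_\infty\leq1$ in \eqref{Dual}. This time \eqref{T1} and \eqref{T3} give
$$
\|\nu_t\|_{var}\leq C|x-y|t^{-1/2}+C\int^t_0(t-s)^{-1/2}h(s)D(s)\dif s.
$$
Integrate in time, and note that $\int^T_0hD\,\dif s\leq C|x-y|$ by \eqref{DD}.
\end{proof}

\section{SDE with smooth coefficients}

We call a Borel function on $[0,T]\times\mR^d$ \emph{smooth} if it is $C^\infty$ in $x$ and is bounded together with each of its $x$-derivatives. Throughout this section $p\geq2$, the coefficients $b,\sigma$ are smooth, and $X_{s,t}(x)$ is the solution of \eqref{SDE} started from $x$ at time $s$.

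Let $F^i,G^k$ ($i,k\leq d$) and $R$ be smooth functions with values in $\mR^{N\times N}$ such that
\begin{align}
|F^i|\leq g,\qquad|G^k|\leq g,\qquad|R|\leq g+g^2.\label{Class}
\end{align}
Let $\Xi_t=\Xi_{s,t}(x)$ solve the linear matrix equation
\begin{align}
\dif\Xi_t=(\p_iF^i_t+R_t)(X_{s,t}(x))\,\Xi_t\dif t+G^k_t(X_{s,t}(x))\,\Xi_t\dif W^k_t,\qquad\Xi_s=\mI.\label{Lin}
\end{align}
The basic example is the Jacobian $\nabla X_{s,t}$. For it $R=0$, $G^k=\nabla\sigma^{\cdot k}$, and $F^i$ has $b$ as its $i$th column and zeros elsewhere. Constants may now depend also on $N$ and on the order $m$ of a moment. They never depend on the bounds implicit in the word ``smooth''.

\begin{lemma}\label{Key}
For all $s\leq T$ and $x\in\mR^d$, we have $|\mE\,\Xi_{s,T}(x)|\leq C$.
\end{lemma}
\begin{proof}
The function $w_t(x):=\mE\,\Xi_{t,T}(x)$ is smooth and Lipschitz in $t$. It satisfies $w_T=\mI$ and the backward Kolmogorov equation (see the Appendix)
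\begin{align}
\p_tw+\tfrac12a^{ij}\p_i\p_jw+b^i\p_iw+\sigma^{ik}(\p_iw)G^k+w(\p_iF^i+R)=0.\label{Kol}
\end{align}
Fix $0\leq t_0<t_1\leq T$, and let $M<\infty$ be the supremum of $|w|$ on $[t_0,t_1]\times\mR^d$. Fix also $s\in[t_0,t_1)$ and $x_0\in\mR^d$, and put $\bar a_t:=a_t(x_0)$. By \eqref{Kol}, $z:=|w|^2$ satisfies
\begin{align*}
\p_tz+\tfrac12\bar a^{ij}\p_i\p_jz
&=a^{ij}\langle\p_iw,\p_jw\rangle-2\langle w,b^i\p_iw+\sigma^{ik}(\p_iw)G^k+wR\rangle\\
&\quad-\Big\{2\langle w,w\p_iF^i\rangle+\tfrac12(a-\bar a)^{ij}\p_i\p_jz\Big\}.
\end{align*}
By the product rule, the term in braces differs by at most $CMg|\nabla w|$ from $\p_iV^i$, where
$$
V^i:=2\langle w,wF^i\rangle+\tfrac12(a-\bar a)^{ij}\p_jz,\qquad|V|\leq CM^2g+CM|a-\bar a||\nabla w|.
$$
Therefore, on $[t_0,t_1]\times\mR^d$,
\begin{align}
\p_tz+\tfrac12\bar a^{ij}\p_i\p_jz\geq\delta|\nabla w|^2-CMg|\nabla w|-CM^2(g+g^2)-\p_iV^i.\label{Sub}
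\end{align}

For $t\in(s,t_1]$, let $\Gamma$ be the Gaussian density with mean $x_0$ and covariance $\int^t_s\bar a_v\dif v$. Then
$$
\p_t\Gamma=\tfrac12\bar a^{ij}\p_i\p_j\Gamma,\qquad|\nabla\Gamma|\leq C\ell\,\Gamma,\quad\text{where }\ \ell:=\frac{|x-x_0|}{t-s}.
$$
Multiply \eqref{Sub} by $\Gamma$ and integrate by parts. For almost every $t$,
\begin{align*}
\frac{\dif}{\dif t}\int z\,\Gamma\dif x
&\geq\int\Big(\delta|\nabla w|^2-CM|\nabla w|\big(g+\ell|a-\bar a|\big)-CM^2(g+g\ell+g^2)\Big)\Gamma\dif x\\
&\geq-CM^2\int\big(g+g\ell+g^2+\ell^2|a-\bar a|^2\big)\Gamma\dif x,
\end{align*}
where we completed the square in $|\nabla w|$. By \eqref{Gauss}, \eqref{Morrey} and H\"older's inequality with the exponents $p$ and $p/2\geq1$,
$$
\int(g+g\ell)\Gamma\dif x\leq Ch(t)\chi(t-s),\qquad
\int\big(g^2+\ell^2|a-\bar a|^2\big)\Gamma\dif x\leq Ch(t)^2(t-s)^{-d/p}.
$$
Let $\kappa:=\frac12(1-\frac dp-\frac2q)>0$. By H\"older's inequality in time, the integrals of these two bounds over $(s,t_1)$ are at most $C(t_1-s)^\kappa$ and $C(t_1-s)^{2\kappa}$. Since $\int z\,\Gamma\dif x\to z_s(x_0)$ as $t\downarrow s$, and $(s,x_0)$ was arbitrary,
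$$
M^2\leq\|w_{t_1}\|^2_\infty+C_1(t_1-t_0)^\kappa M^2.
$$
Thus $M^2\leq2\|w_{t_1}\|^2_\infty$ whenever $C_1(t_1-t_0)^\kappa\leq\frac12$. Iterate backwards from $w_T=\mI$.
\end{proof}

The lemma improves itself, because the class of equations \eqref{Lin} is closed under tensor products and inversion.

\begin{theorem}\label{Mom}
For all $m\geq1$, $s\leq T$ and $x\in\mR^d$,
$$
\mE\sup_{t\in[s,T]}\big(|\Xi_{s,t}(x)|^m+|\Xi_{s,t}(x)^{-1}|^m\big)\leq C.
$$
\end{theorem}
\begin{proof}
Write $\widehat Q:=Q\otimes\mI+\mI\otimes Q$. By It\^o's formula, the Kronecker product $\Xi\otimes\Xi$ and the transposed inverse $(\Xi^{-1})^*$ solve \eqref{Lin} with $(F^i,G^k,R)$ replaced, respectively, by
$$
\big(\widehat{F^i},\ \widehat{G^k},\ \widehat R+G^k\otimes G^k\big)\qquad\text{and}\qquad
\big(-(F^i)^*,\ -(G^k)^*,\ (G^kG^k-R)^*\big).
$$
Both triples satisfy \eqref{Class} with $Cg$ in place of $g$. In particular, it is enough to estimate $\Xi$.

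Since $|\Xi|^2$ is a sum of entries of $\Xi\otimes\Xi$, Lemma \ref{Key} gives $\mE|\Xi_{s,T}(x)|^2\leq C$ for every equation of the class. Since $|\Xi\otimes\Xi|=|\Xi|^2$, induction bounds all moments of $\Xi_{s,T}(x)$, and hence also those of its inverse. Finally,
$$
\Xi_{s,t}(x)=\Xi_{t,T}(X_{s,t}(x))^{-1}\,\Xi_{s,T}(x),
$$
and $\Xi_{t,T}(\cdot)$ is independent of $\sF_t$. The conditional Cauchy--Schwarz inequality gives $|\Xi_{s,t}(x)|^2\leq C\,\mE(|\Xi_{s,T}(x)|^2\,|\,\sF_t)$, and Doob's inequality finishes the proof.
\end{proof}

We apply this first to the dependence on the coefficients, and then to the inverse flow.

\begin{theorem}\label{Stab}
Let $(b^0,\sigma^0)$ and $(b^1,\sigma^1)$ be smooth, and let $x^0,x^1\in\mR^d$. Let $(b^\alpha,\sigma^\alpha,x^\alpha)$, $\alpha\in[0,1]$, be their linear interpolation, and let $X^\alpha$ be the corresponding solution started at time $s$. Suppose that $\delta\mI\leq\sigma^\alpha(\sigma^\alpha)^*\leq K\mI$ and $|b^\alpha|+|\nabla\sigma^\alpha|\leq g$ for all $\alpha$. Then for all $m\geq1$,
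$$
\Big\|\sup_{t\in[s,T]}|X^1_t-X^0_t|\Big\|_{L^m(\Omega)}\leq C\big(|x^1-x^0|+\|b^1-b^0\|_\mL+\|\sigma^1-\sigma^0\|_\mL\big).
$$
\end{theorem}
\begin{proof}
Take any finite $\eta>\|b^1-b^0\|_\mL+\|\sigma^1-\sigma^0\|_\mL$. Differentiating the SDE in $\alpha$ shows that the vector $(\p_\alpha X^\alpha_t,\eta)\in\mR^{d+1}$ solves a linear equation whose drift and noise matrices, evaluated along $X^\alpha$, are
$$
\begin{pmatrix}\nabla b^\alpha&(b^1-b^0)/\eta\\0&0\end{pmatrix},\qquad
\begin{pmatrix}\nabla(\sigma^\alpha)^{\cdot k}&(\sigma^1-\sigma^0)^{\cdot k}/\eta\\0&0\end{pmatrix}.
$$
Write the block $\nabla b^\alpha$ as $\p_iF^i$, as for the Jacobian, and put the last column of the drift into $R$. Then \eqref{Class} holds with $g+(|b^1-b^0|+|\sigma^1-\sigma^0|)/\eta$ in place of $g$, and this function has norm at most $\|g\|_\mL+1$. By Theorem \ref{Mom},
$$
\Big\|\sup_t|\p_\alpha X^\alpha_t|\Big\|_{L^m(\Omega)}\leq C(|x^1-x^0|+\eta).
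$$
It remains to integrate over $\alpha\in[0,1]$.
\end{proof}

\begin{lemma}\label{Inv}
Let $\Psi_t$ be the inverse of the diffeomorphism $X_{0,t}$, and let $B_\varrho:=\{|y|<\varrho\}$. For all $m\geq1$ and $\varrho>0$,
$$
\mE\sup_{t\leq T}\int_{B_\varrho}\big(|\Psi_t|^m+|\nabla\Psi_t|^m\big)\dif y\leq C_\varrho.
$$
\end{lemma}
\begin{proof}
Let $J_t:=\nabla X_{0,t}$ and $S(x):=\sup_t|X_{0,t}(x)-x|$. Every moment of $S(x)$ is bounded uniformly in $x$. For $b=0$ this is Burkholder's inequality, and in general we compare $(b,\sigma)$ with $(0,\sigma)$ by Theorem \ref{Stab}.

Substitute $y=X_{0,t}(x)$, and note that $|y|<\varrho$ forces $|x|\leq\varrho+S(x)$. The supremum in the statement is therefore at most
$$
\int_{\mR^d}\Big(\frac{1+\varrho+S(x)}{1+|x|}\Big)^{m+d+1}\sup_{t\leq T}\Big[\big(|x|^m+|J_t(x)^{-1}|^m\big)|\det J_t(x)|\Big]\dif x.
$$
By Theorem \ref{Mom} and H\"older's inequality, the expectation of the integrand is at most $C_\varrho(1+|x|)^{-d-1}$.
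\end{proof}

\section{Approximation and Proof of Theorem \ref{Main}}

We return to the hypotheses of Theorem \ref{Main}. Choose $b^n\in C^\infty_c$ with $b^n\to b$ in $\mL$. Let $\sigma^n_t:=\sigma_t*\rho_n$, where $\rho_n$ is a mollifier supported in $B_{1/n}$. Then
$$
\|\nabla\sigma^n\|_\mL\leq\|\nabla\sigma\|_\mL,\qquad\|\sigma^n-\sigma\|_\mL\leq n^{-1}\|\nabla\sigma\|_\mL,
$$
and $\sigma^n\to\sigma$ uniformly on $[0,T]\times\mR^d$ by {\bf (H$_1$)}. After discarding finitely many terms, all convex combinations of the $\sigma^n$ satisfy the ellipticity bounds with $\delta/2$ and $K$. The preceding estimates thus hold for the flows $X^n_{s,t}$ of $(b^n,\sigma^n)$, uniformly in $n$ and $s$.

To handle local solutions, we start the approximation at a stopping time.

\begin{lemma}\label{Limit}
Let $\tau\leq T$ be a stopping time, and let $U$ be a continuous adapted process which is constant after $\tau$. The solutions of
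\begin{align}
X^n_t=U_t+\int^t_01_{\{s>\tau\}}\big(b^n_s(X^n_s)\dif s+\sigma^n_s(X^n_s)\dif W_s\big)\label{Ext}
\end{align}
converge in probability, uniformly on $[0,T]$. Their limit $X$ solves \eqref{Ext} with $(b,\sigma)$ in place of $(b^n,\sigma^n)$.
\end{lemma}
\begin{proof}
Given $\sF_\tau$, the processes $X^n$ on $[\tau,T]$ have the joint law of the $X^n_{s,\cdot}(y)$ at $(s,y)=(\tau,U_\tau)$.

\emph{Step 1: a limit solves the equation.} Suppose that $X^n\to X$. By conditioning and \eqref{Kry},
$$
\mE\int^T_\tau|f_s(X^n_s)|\dif s\leq C\|f\|_\mL.
$$
For $f\in C_c$ this bound passes to $X$. By duality the occupation measure of $X$ on $[\tau,T]$ has a density in $L^{q'}(L^{p'})$, so the bound holds for $X$ and all Borel $f$. Hence
\begin{align*}
\mE\int^T_\tau|b^n_s(X^n_s)-b_s(X_s)|\dif s&\leq C\|b^n-b^l\|_\mL+C\|b^l-b\|_\mL\\
&\quad+\mE\int^T_\tau|b^l_s(X^n_s)-b^l_s(X_s)|\dif s,
\end{align*}
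which tends to zero as $n\to\infty$ and then $l\to\infty$. Also $\sigma^n_s(X^n_s)\to\sigma_s(X_s)$ boundedly in probability. So we may pass to the limit in \eqref{Ext}.

\emph{Step 2: convergence.} By conditioning and dominated convergence, it suffices to show that $X^n_{s,\cdot}(y)$ is Cauchy in probability, for the uniform norm, for each fixed $(s,y)$. If $p\geq2$, this follows from Theorem \ref{Stab}, and the proof is finished.

\emph{Step 3: the case $p<2$.} Here $d=1$. Shift time so that $s=0$, and write $X^n=X^n_{0,\cdot}(y)$. These processes are tight. Indeed, their martingale parts have bounded integrands. By \eqref{Kry}, their drifts are within $C\|b^n-b^l\|_\mL$, in mean uniform distance, of processes with Lipschitz constant $\|b^l\|_\infty$.

Let $n_j,l_j\to\infty$. By Skorokhod's representation, along a subsequence, copies of $(X^{n_j},X^{l_j},W)$ converge almost surely and uniformly to some $(X,Y,W)$. We have to show that $X=Y$. The drifts converge as in Step 1. Hence so do the martingale parts, which are bounded in $L^4(\Omega)$. Put $M:=X-y-\int^\cdot_0b_s(X_s)\dif s$. In the filtration of $(X,Y,W)$, the process $W$ is then a Brownian motion, and
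$$
M,\qquad M^2-\int^\cdot_0\sigma_s(X_s)^2\dif s,\qquad MW-\int^\cdot_0\sigma_s(X_s)\dif s
$$
are martingales. Thus $M-\int^\cdot_0\sigma_s(X_s)\dif W_s$ has zero bracket, and $X$ solves \eqref{SDE}. So does $Y$.

Let $Z:=X-Y$, and let $\varpi$ be a modulus of continuity of $\sigma_s$ for $s\leq T$. If $0\leq Z_s<\eps$, then
$$
|\sigma_s(X_s)-\sigma_s(Y_s)|^2\leq\varpi(\eps)\int^\eps_0|\nabla\sigma_s|(X_s-v)\dif v.
$$
By \eqref{Kry}, $\mE\,\eps^{-1}\int^T_01_{\{0\leq Z_s<\eps\}}\dif\langle Z\rangle_s\leq C\varpi(\eps)\to0$. So the local time of $Z$ at $0$ vanishes, and Tanaka's formula reads $\dif Z^+=1_{\{Z>0\}}\dif Z$ (see \cite[Chapter VI, \S1]{Re-Yo}). Hence $X\vee Y=Y+Z^+$ also solves \eqref{SDE}. By Theorem \ref{Compare}(i), the variables $X_t$, $Y_t$ and $X_t\vee Y_t$ have the same law, which forces $X=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(i) Lemma \ref{Limit} with $\tau=0$ and $U\equiv x$ gives a solution $X(x)$ on $[0,T]$. As a limit of the $X^n_{0,t}(x)$, the variable $X_t(x)$ is almost surely equal to $\Phi(W|_{[0,t]})$ for some Borel map $\Phi$. If $Y$ is any solution on $[0,T]$ starting from $x$, Theorem \ref{Compare}(i) gives $Y_t=\Phi(W|_{[0,t]})$ almost surely. By continuity, $Y=X(x)$. In particular, the solutions for different $T$ agree and define $X(x)\in\sS^\infty_{b,\sigma}(x)$.

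Now let $Y\in\sS^\tau_{b,\sigma}(x)$. For $j\in\mN$ put
\begin{gather*}
\tau_j:=T\wedge\tau\wedge\inf\Big\{t:\int^{t\wedge\tau}_0|b_s(Y_s)|\dif s\geq j\Big\},\\
U_t:=x+\int^t_01_{\{s<\tau_j\}}\big(b_s(Y_s)\dif s+\sigma_s(Y_s)\dif W_s\big).
\end{gather*}
The process $U$ is continuous, equals $Y$ on $[0,\tau_j)$, and is constant after $\tau_j$. Lemma \ref{Limit} continues it from $\tau_j$ to a solution of \eqref{SDE} on $[0,T]$, and this solution must be $X(x)$. So $Y=X(x)$ on $[0,\tau_j)$. Since $\tau_j\uparrow T\wedge\tau$ and $T$ is arbitrary, (i) follows.

(ii) By the Markov property, the total variation distance between the laws of $X^n_{0,t}(x)$ and $X^n_{0,t}(y)$ is nonincreasing in $t$. By Theorem \ref{Compare}(ii), it is therefore at most $Ct^{-1/2}|x-y|$. This bound survives as $n\to\infty$, because $\|\cdot\|_{var}$ is lower semicontinuous under weak convergence.

(iii) Let $p\geq2$ and fix $m>2d$. Put $\eta:=\|b^n-b^l\|_\mL+\|\sigma^n-\sigma^l\|_\mL$ and $\Delta(x):=X^n_{0,\cdot}(x)-X^l_{0,\cdot}(x)$. In the norm of $L^m(\Omega;C[0,T])$, Theorem \ref{Stab} gives
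$$
\|\Delta(x)\|\leq C\eta,\qquad\|\Delta(x)-\Delta(y)\|\leq C(\eta\wedge|x-y|)\leq C\eta^{1/2}|x-y|^{1/2}.
$$
By Kolmogorov's criterion, $\mE\sup_{t\leq T,\,x\in B_\varrho}|\Delta_t(x)|\leq C_\varrho(\eta+\eta^{1/2})$. Passing to a subsequence, we may assume that almost surely $X^n_{0,t}(x)$ converges locally uniformly on $[0,T]\times\mR^d$. The limit is a continuous version of $X$.

Let $\Psi^n_t:=(X^n_{0,t})^{-1}$. By Lemma \ref{Inv} and Fatou's lemma, almost surely
$$
\liminf_{n\to\infty}\ \sup_{t\leq T}\|\Psi^n_t\|_{W^{1,m}(B_\varrho)}<\infty\qquad\text{for all }\varrho\in\mN.
$$
Fix $\omega$ outside these two null sets, and then any $t\leq T$ and $\varrho\in\mN$. By Morrey's inequality and the Arzel\`a--Ascoli theorem, a subsequence of $\Psi^n_t$ converges uniformly on $B_\varrho$ to a continuous map $\Psi$. Taking limits in $X^n_{0,t}\circ\Psi^n_t=\Psi^n_t\circ X^n_{0,t}={\rm id}$ gives
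$$
X_t(\Psi(y))=y\ \text{ if }y\in B_\varrho,\qquad\Psi(X_t(x))=x\ \text{ if }X_t(x)\in B_\varrho.
$$
As $\varrho$ is arbitrary, $X_t$ is a bijection of $\mR^d$ with continuous inverse. The continuous versions for $T=1,2,\dots$ agree almost surely, and (iii) follows.
\end{proof}

\section{Appendix}

We have used the following classical facts about SDEs whose coefficients are smooth in the sense of Section 3 (see \cite[Chapter 4]{Ku}). The solutions form a flow $X_{s,t}$ of $C^\infty$-diffeomorphisms, which depends only on the increments of $W$ on $[s,t]$ and has the strong Markov property. The processes $X$ and $\Xi$ are differentiable in $x$, and in parameters on which the coefficients depend smoothly. Their derivatives solve the formally differentiated equations. The moments of $\Xi$ and of these derivatives are bounded uniformly in $(s,t,x)$, by constants that may depend on derivatives of the coefficients.

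Since our coefficients are only Borel in time, we recall how \eqref{Kol} follows. The facts above show that $w$ is smooth. Write \eqref{Kol} as $\p_tw+\cL_tw=0$. For $s<t$ we have $w_s(x)=\mE[w_t(X_{s,t}(x))\,\Xi_{s,t}(x)]$. It\^o's formula for the fixed function $w_t$ gives, uniformly in $x$,
\begin{align*}
w_s(x)-w_t(x)&=\mE\int^t_s(\cL_vw_t)(X_{s,v}(x))\,\Xi_{s,v}(x)\dif v\\
&=\int^t_s\cL_vw_t(x)\dif v+O\big((t-s)^{3/2}\big).
\end{align*}
So $w$ is Lipschitz in time. Divide by $t-s$ and let $s\uparrow t$, where $t$ is a Lebesgue point of the coefficients at $x$. This proves \eqref{Kol} for every $x$ and almost every $t$.

The last proposition is not used in the proof of Theorem \ref{Main}. It shows that (iii) cannot hold for $p<2$. The example is due to Larsen \cite{La}, who also works with Lyapunov functions of the form $z\psi(x/z)$.

\begin{proposition}\label{Counter}
Let $d=1$, $1<p<2$ and $1-\frac1p<\gamma<\frac12$. The coefficients $b=0$ and $\sigma(x)=1+(x^+\wedge2)^\gamma$ satisfy {\bf (H$_1$)} and {\bf (H$_2$)} for every $q$. For all small $y>0$, the solutions $X(0)$ and $X(y)$ meet with positive probability.
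\end{proposition}
\begin{proof}
The hypotheses hold because $(1-\gamma)p<1$. Let $0<y<1$, $X:=X(0)$ and $Z:=X(y)-X(0)$, and suppose that almost surely $Z$ never vanishes. For $0<\eps<y$, let $\tau$ be the minimum of $1$ and the exit time of $Z$ from $(\eps,1)$. If $|x|\leq z/2$ and $0<z\leq1$, then $\sigma(x+z)-\sigma(x)\geq cz^\gamma$ with $c>0$. So It\^o's formula for the concave function $z^{1-2\gamma}$ gives
$$
\mE\int^\tau_0Z_s^{-1}1_{\{|X_s|\leq Z_s/2\}}\dif s\leq Cy^{1-2\gamma}.
$$
Take $\psi\in C^\infty(\mR)$ with $\psi(v)\geq|v|$, and with equality for $|v|\geq\frac12$. The function $z\psi(x/z)$ has bounded gradient, and its Hessian is bounded by $Cz^{-1}1_{\{|x|\leq z/2\}}$. Hence
$$
\mE|X_\tau|\leq\mE\big[Z_\tau\psi(X_\tau/Z_\tau)\big]\leq y\psi(0)+Cy^{1-2\gamma}.
$$
The positive martingale $Z$ reaches $1$ with probability at most $y$. Letting $\eps\downarrow0$, and using the Cauchy--Schwarz inequality on that event, we get $\mE|X_1|\leq C(y^{1-2\gamma}+y^{1/2})$. This fails for small $y$, since $\mE X_1^2\geq1$ and $X$ does not depend on $y$.
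\end{proof}

\end{document}
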